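\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem*{Notation}{Notation}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Anti}{Anti}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{The rough Hoff process without the\\ semimartingale assumption}
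\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Flint, Hambly and Lyons proved that the lead-lag paths, or Hoff processes, of a discretely sampled continuous semimartingale converge in the $p$-variation rough path topology for $p>2$. We determine all signals with this property when the sampling times range over stopping times. For an arbitrary adapted c\`adl\`ag process $X$, the rough Hoff processes converge if and only if the Riemann sums $\sum_k X_{t_k}\otimes(X_{t_{k+1}}-X_{t_k})$ converge in probability at the terminal time. No variation bound, moment or martingale decomposition is assumed. The convergence then holds in $\phi$-variation for every $\phi(x)=o(x^2/\log\log(1/x))$, which is optimal for Brownian motion. The main tool is an inequality of Burkholder--Davis--Gundy type valid for all adapted processes. An example shows that such signals need not be Dirichlet processes.
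\end{abstract}

\section{Data streams without a model}

Data from a market or a sensor reach us as a finite list of values. The observation times are often dictated by the data themselves, as when a price is recorded because it has moved. Suppose that we interpolate the list by a path $x$ and feed it into a system
\[
dy_t=f(y_t)\,dx_t .
\]
Rough path theory \cite{Lyons} guarantees that the response settles down under finer sampling once two things are known. The iterated integrals of $x$ must converge, and their variation norms must stay bounded. The second requirement is usually the hard one, and it is where a probabilistic model of the signal is used.

Flint, Hambly and Lyons \cite{FHL} established both for a lead-lag interpolation, the Hoff process, when the signal is a continuous semimartingale. They also argued that the construction should not depend on the semimartingale model, and they noted that their variation bounds, which rest on the Burkholder--Davis--Gundy (BDG) inequality, are the first obstacle to leaving it.

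This paper removes the model. We show that, as soon as the signal may be sampled at stopping times, the second requirement is a consequence of the first. The result is a necessary and sufficient condition for the rough Hoff process to converge (Theorem \ref{t-main}). It covers signals with jumps, and it gives convergence in a topology finer than all the $p$-variation topologies with $p>2$. A second result (Theorem \ref{t-ito}) draws the consequence for It\^o integration.

\section{The Hoff process along stopping times}

We work on a filtered probability space $(\Omega,\Ff,(\Ff_t)_{t\in[0,1]},\PP)$ satisfying the usual conditions. A \emph{signal} is an adapted c\`adl\`ag process $X:[0,1]\to\RR^d$ with $X_0=0$. We write $X_{s,t}=X_t-X_s$.

\begin{Definition}\label{d-hoff}
A \emph{sampling} is a nondecreasing sequence $D=(t_k)_{k\ge0}$ of stopping times such that $t_0=0$ and $t_k=1$ for all large $k$. Let $n$ be the first (random) index with $t_n=1$, and let $|D|=\max_k(t_{k+1}-t_k)$. The \emph{Hoff process} $X^D=(X^{D,b},X^{D,f}):[0,1]\to\RR^{2d}$ is the polygonal path which, during $[k/n,(k+1)/n]$, traverses the two segments
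\[
(X_{t_k},X_{t_{k+1}})\longrightarrow(X_{t_k},X_{t_{k+2}})\longrightarrow(X_{t_{k+1}},X_{t_{k+2}}).
\]
Its step-$2$ signature $\XX^D$ is the \emph{rough Hoff process}.
\end{Definition}

This is the path of \cite{FHL}, which goes back to Hoff \cite{Hoff}, except that we let the lag $X^{D,b}$ catch up with the lead $X^{D,f}$ at the end. An investor who acts one observation late earns
\begin{equation}\label{e-late}
\int_0^1 f(X^{D,b}_u)\,dX^{D,f}_u=\sum_k f(X_{t_k})X_{t_{k+1},t_{k+2}}.
\end{equation}
For the \emph{doubled sampling} $(t_0,t_0,t_1,t_1,\dots)$ this becomes the ordinary Riemann sum $\sum_kf(X_{t_k})X_{t_k,t_{k+1}}$. The gains from linear strategies are collected in the matrix
\begin{equation}\label{e-S}
S_t(D):=\sum_k X_{t_k}\otimes X_{t_k\wedge t,\,t_{k+1}\wedge t}.
\end{equation}
Thus $S_1(D)$ is part of the terminal signature of a Hoff process, and it has to converge if the rough Hoff processes do. We prove that nothing else is needed. The reason is the inequality
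\begin{equation}\label{e-preview}
\EE F\big(\|\XX^D\|_\psi^2\big)\le C\sup_{D'\subset D}\EE F\big(|X_1|^2+|S_1(D')|\big)
\end{equation}
of Proposition \ref{p-max}, valid for every signal and every moderate function $F$. Here $\|\cdot\|_\psi$ is the variation norm for the gauge $x^2/\log\log(1/x)$, which Taylor \cite{Taylor} showed to be exact for Brownian motion.

The theorem of \cite{FHL} has been extended in several ways. Chevyrev and Friz \cite{CF} carried the BDG inequality for enhanced martingales \cite[Chapter 14]{FV} over to martingales with jumps. They deduced a Wong--Zakai theorem for area-creating interpolations of general semimartingales, including one of Hoff type. Kova\v{c} and Zorin-Kranich \cite{KZ} and Friz and Zorin-Kranich \cite{FZ} proved variation estimates for martingale transforms, and \cite{FZ} treats approximation along stopping times. Liu and Pr\"omel \cite{LP} constructed It\^o lifts for, among others, semimartingales perturbed by paths of finite $r$-variation, $r<2$. The pathwise theory based on Property (RIE) \cite{PP,AKLP,DKP} needs no martingale, but there a uniform variation bound on the Riemann sums is one of the hypotheses. To our knowledge, no earlier result derives such a bound from the mere convergence of the sums. In another direction, \cite{BCF} and \cite{BFGJ} study lead-lag paths built from fractional Brownian motion, after renormalization or with the lead and the lag taken from different signals. Those are different objects, and our theorem does not cover them.

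Several ideas in our proof are borrowed. Counting oscillations by stopping times goes back to L\'epingle's inequality \cite{Lep}, and it is used in \cite{KZ,FZ} to bound variation norms by sums of \emph{absolute values} along stopping times. The right-hand side of \eqref{e-preview} contains only \emph{signed} sums. To pass from signed sums to absolute values we solve an optimal sampling problem, whose value process provides a substitute for the bracket of a martingale. We then use the orthogonality argument behind L\^e's stochastic sewing lemma \cite{Le}, a John--Nirenberg iteration (compare \cite{LeJN}) and Burkholder's good-$\lambda$ method \cite{Bur}.

\subsection*{Outline and notation of the paper}

Section \ref{s-rough} recalls the rough path theory that we need. Sections \ref{s-main} and \ref{s-ito} contain the two main theorems. Their proofs rely on the uniform convergence of Section \ref{s-uniform} and the maximal inequality of Section \ref{s-max}. Section \ref{s-examples} shows that four natural strengthenings of the main theorem are false.

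\begin{Notation}
Vectors and matrices carry the Euclidean norm, $\Anti M=\frac12(M-M^{\top})$, and $X^*=\sup_t|X_t|$. The letter $c$ denotes a constant depending only on $d$, whose value may change. A limit ``as $|D|\to0$'' is a limit along every sequence of samplings whose mesh tends to zero in probability, or equivalently a limit as $\EE|D|\to0$. A finite optional subset of $[0,1]$ containing $0$ and $1$ is identified with the sampling that lists its points. We write $D'\subset D$ if every point of the sampling $D'$ is a point of $D$. Repeating a point does not change \eqref{e-S}.
\end{Notation}

\section{Rough path preliminaries}\label{s-rough}

We follow the conventions of \cite{FV}.

\subsection{Variation metrics}

The step-$2$ signature of a path of finite length in $\RR^m$ is the element $\exp_2(x+a)$ of the group $G^{(2)}(\RR^m)$, where $x$ is the increment of the path and $a$ is its area. The Carnot--Carath\'eodory norm $\|g\|$ is the least length of a path with signature $g$. It is symmetric and subadditive, and
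\begin{equation}\label{e-cc}
|x|\le\|\exp_2(x+a)\|,\qquad \|\exp_2(x+a)\|\asymp |x|+|a|^{1/2},
\end{equation}
with constants depending only on $m$. For a group-valued path we put $\bx_{s,t}=\bx_s^{-1}\otimes\bx_t$.

A \emph{gauge} is a nondecreasing function $\phi:[0,\infty)\to[0,\infty)$ with $\phi(0)=0$. Set
\begin{align*}
d_\phi(\bx,\by)&=\inf\Big\{\lambda>0:\ \sup_{(s_i)}\sum_i\phi\big(\|\bx_{s_i,s_{i+1}}^{-1}\otimes\by_{s_i,s_{i+1}}\|/\lambda\big)\le1\Big\},\\
d_0(\bx,\by)&=\sup_{s<t}\|\bx_{s,t}^{-1}\otimes\by_{s,t}\|,
\end{align*}
where $(s_i)$ runs over all partitions of the time interval. Let $\|\bx\|_\phi$ be the $d_\phi$-distance from $\bx$ to a constant path. We use the same notation for finite sequences. For $\phi(x)=x^p$, $d_\phi$ is the metric $d_{p\text{-var}}$ used in \cite{FHL}. Throughout the paper,
\[
\psi(x)=\frac{x^2}{\log\log(e^e\vee x^{-1})},\qquad \psi(0)=0 .
\]
We have $\psi(x)\le x^2$, with equality for $x\ge1$. Moreover $\psi(2x)\le8\psi(x)$, and $\psi(\theta x)\le\theta^2\psi(x)$ for $0\le\theta\le1$. Since $(x+y+z)/6\le\max(x,y,z)/2$, it follows that
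\begin{equation}\label{e-three}
\psi\big((x+y+z)/6\big)\le\tfrac14\big(\psi(x)+\psi(y)+\psi(z)\big).
\end{equation}
We write $\phi=o(\psi)$ if $\phi(x)/\psi(x)\to0$ as $x\downarrow0$. This holds for $\phi(x)=x^p$ with $p>2$.

\begin{Lemma}\label{l-interp}
Let $\phi=o(\psi)$ be a gauge, and suppose that $\|\bx\|_\psi,\|\by\|_\psi\le B$. Then $d_\phi(\bx,\by)\le C_\phi B$. Moreover, for each $\lambda>0$ there is $\eta=\eta(\phi,B,\lambda)>0$ such that $d_0(\bx,\by)\le\eta$ implies $d_\phi(\bx,\by)\le\lambda$.
\end{Lemma}
\begin{proof}
Given a partition, let $r_i=\|\bx_{s_i,s_{i+1}}^{-1}\otimes\by_{s_i,s_{i+1}}\|$. Then $r_i\le2B$, and $\sum_i\psi(r_i/6B)\le1$ by \eqref{e-three}. If $\phi\le\psi$ on $[0,x_0]$, the first claim follows with $C_\phi=\max(6,2/x_0)$. For the second, the doubling property of $\psi$ lets us choose $\eta$ so that $\phi(r/\lambda)\le\psi(r/6B)$ for $r\le\eta$.
\end{proof}

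\subsection{Rough integration}

We use the following theorem of Lyons \cite{Lyons}; see \cite[\S10.6]{FV}.

\begin{Theorem}\label{t-lyons}
Let $2<p<3$ and let $\omega$ be a one-form on $\RR^m$ of class $\mathrm{Lip}^\gamma$, with $\gamma>p-1$. The rough integral $\int\omega(x)\,d\bx$ is defined for every continuous $G^{(2)}(\RR^m)$-valued path of finite $p$-variation started at the identity. It extends the Stieltjes integral and commutes with time changes. On sets of bounded $p$-variation it is uniformly continuous from $d_{p\text{-var}}$ to the $p$-variation norm.
\end{Theorem}

\section{Convergence of the rough Hoff process}\label{s-main}

\subsection{Jumps and time changes}\label{s-limit}

Suppose that $S_1(D)$ converges in probability as $|D|\to0$. We show in Lemma \ref{l-ucp} that $S_t(D)$ then converges uniformly in probability to a c\`adl\`ag process $I_t$, with jumps $\Delta I_t=X_{t-}\otimes\Delta X_t$. Put
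\[
A_t=\Anti I_t,\qquad [X]_t=X_t\otimes X_t-I_t-I_t^{\top},
\]
and
\begin{equation}\label{e-limit}
\bZ_t=\exp_2\left(\begin{pmatrix}X_t\\X_t\end{pmatrix}+\begin{pmatrix}A_t&A_t-\frac12[X]_t\\A_t+\frac12[X]_t&A_t\end{pmatrix}\right)\in G^{(2)}(\RR^{2d}).
\end{equation}
For a semimartingale, $I$, $A$ and $[X]$ are the It\^o integral $\int X_-\otimes dX$, the L\'evy area and the quadratic variation.

If $X$ is continuous we set $\XX^\infty=\bZ$, which for semimartingales is the limit found in \cite{FHL}. We compare it with $\XX^D$ through any continuous nondecreasing map $\tau_D:[0,1]\to[0,1]$ with $\tau_D(k/n)=t_k$.

In general, the formula for $\Delta I$ gives
\[
\bZ_t=\bZ_{t-}\otimes\exp_2\big((0,\Delta X_t)\big)\otimes\exp_2\big((\Delta X_t,0)\big).
\]
So a jump is made first by the lead and then by the lag. Following \cite{Wil,CF}, we insert time intervals of summable lengths at the jumps, traverse these two segments during each of them, and rescale time to $[0,1]$. The resulting continuous path is $\XX^\infty$. Its parameterization is arbitrary, so we use the distances
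\[
\alpha_\phi(\bx,\by)=\inf_{\mu,\mu'}d_\phi(\bx\circ\mu,\by\circ\mu'),\qquad
\alpha_0(\bx,\by)=\inf_{\mu,\mu'}d_0(\bx\circ\mu,\by\circ\mu'),
\]
where $\mu,\mu'$ are continuous nondecreasing surjections of $[0,1]$. Such time changes preserve $\|\cdot\|_\psi$. Probabilities and expectations involving $\alpha_\phi$ may be read as outer ones; the proof supplies measurable majorants.

\subsection{A necessary and sufficient condition}

\begin{Theorem}[\textbf{Characterization of rough Hoff convergence}]\label{t-main}
Let $X:[0,1]\to\RR^d$ be an adapted c\`adl\`ag process with $X_0=0$. The following statements about the limit $|D|\to0$ are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The Riemann sums $S_1(D)$ converge in probability.
\item The terminal signatures $\XX^D_{0,1}$ converge in probability.
\item There is a random continuous path $\XX^\infty$ in $G^{(2)}(\RR^{2d})$, with $\|\XX^\infty\|_\psi<\infty$ almost surely, such that
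\[
\alpha_\phi(\XX^D,\XX^\infty)\to0\quad\text{in probability}
\]
for every gauge $\phi=o(\psi)$, and in particular for $\phi(x)=x^p$ with any $p>2$.
\end{enumerate}
When they hold, $\XX^\infty$ may be taken to be the path of Section \ref{s-limit}. If $0<q<\infty$ and $X^*\in L^{2q}$, then the convergence in \textup{(iii)} holds in $L^{2q}$ if and only if that in \textup{(i)} holds in $L^q$. If $X$ is continuous, then $\alpha_\phi(\XX^D,\XX^\infty)$ may be replaced throughout by $d_\phi(\XX^D,\XX^\infty_{\tau_D(\cdot)})$.
\end{Theorem}

\begin{proof}
We use Propositions \ref{p-uniform} and \ref{p-max}, which are proved below. Taking $\phi(x)=x^3$ shows that (iii) implies (ii). For the doubled sampling, the lag-lead block of the terminal signature is $S_1(D)$, so (ii) implies (i). For that sampling the first level is exactly $(X_1,X_1)$. Hence, by \eqref{e-cc}, $|S_1(D)-I_1|$ is at most $c$ times the squared distance from the terminal signature to $\bZ_1$. This gives the ``only if'' part of the statement on moments.

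Now assume (i). We treat convergence in probability and in mean together, setting $q=0$ in the first case. In the second case $X^*\in L^{2q}$ and $\EE|S_1(D)-I_1|^q\to0$, so $I_1\in L^q$. For $b\ge1$ let
\[
F_b(x)=x^q\,(1\wedge x/b).
\]
Then $F_b(2x)\le2^{q+1}F_b(x)$ for all $b$. Adding one point to a sampling changes $S_1$ by a product of two increments of $X$. Hence, for any deterministic partition $\Pi$ and any sampling $D$,
\[
|X_1|^2+|S_1(D)|\le Y_\Pi+|S_1(D\cup \Pi)-I_1|,\qquad Y_\Pi:=|I_1|+(1+4\,\#\Pi)(X^*)^2 .
\]
If $\Pi$ is fine, then $\EE F_1(|S_1(D\cup \Pi)-I_1|)$ is small uniformly in $D$. For fixed $\Pi$, dominated convergence gives $\EE F_b(Y_\Pi)\to0$ as $b\to\infty$. Since $F_b\le F_1$, we obtain $\sup_D\EE F_b(|X_1|^2+|S_1(D)|)\to0$. By Proposition \ref{p-max},
\begin{equation}\label{e-ui}
\lim_{b\to\infty}\ \sup_D\ \EE F_b\big(\|\XX^D\|_\psi^2\big)=0 .
\end{equation}
For $q=0$ this says that the norms $\|\XX^D\|_\psi$ are bounded in probability. For $q>0$ it says that their $2q$-th powers are uniformly integrable.

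By Proposition \ref{p-uniform}, $\alpha_0(\XX^D,\XX^\infty)\to0$ in probability. Along a sequence for which this holds almost surely we have $\|\XX^\infty\|_\psi\le\liminf\|\XX^D\|_\psi$. By \eqref{e-ui} and Fatou's lemma, $\|\XX^\infty\|_\psi$ is finite almost surely, and lies in $L^{2q}$ if $q>0$. The second part of Lemma \ref{l-interp} now gives (iii). Its first part and uniform integrability give convergence in $L^{2q}$. For continuous $X$ the same argument applies with the time change $\tau_D$, by the last assertion of Proposition \ref{p-uniform}.
\end{proof}

\begin{Remark}\label{r-semi}
Every semimartingale satisfies (i), by dominated convergence for stochastic integrals \cite[Chapter IV]{Pro}. Indeed $S_1(D)-I_1=\int H^D\otimes dX$, where $|H^D|\le2X^*$, and $H^D\to0$ pointwise when the mesh tends to zero. Suppose that $X=M+V$, where the maximal function of the local martingale $M$ and the total variation of $V$ lie in $L^{2q}$. If $q\ge1$, or if $M$ is continuous, the classical BDG inequality shows that (i) holds in $L^q$. Thus Theorem \ref{t-main} contains the convergence theorem of \cite{FHL}, including its statement on moments.

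Condition (i) also holds for $X=Z+H$, where $Z$ is a semimartingale and $H$ satisfies (i) with $[H]=0$. One mixed sum converges to $\int H_-\otimes dZ$, and the other reduces to it by summation by parts and the Cauchy--Schwarz inequality. By Young's theorem, $H$ may be any continuous signal of finite $r$-variation with $r<2$. Example \ref{ex-dirichlet} gives a signal satisfying (i) that has no such decomposition.
\end{Remark}

\begin{Remark}
Repeated sampling times are only a convenience. The times $(t_k+k\eps)\wedge1$ increase strictly until they reach $1$, and the values of $X$ at these times tend to $X_{t_k}$ as $\eps\downarrow0$. Hence (i) and (ii) are unchanged if repetitions before time $1$ are forbidden.
\end{Remark}

\section{The It\^o integral from linear integrands}\label{s-ito}

The second main result says that a signal which can integrate linear functions of itself can integrate all sufficiently smooth ones. For gradients this is F\"ollmer's theorem \cite{Fol}; here $f$ need not be a gradient.

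\begin{Theorem}[\textbf{Recovery of the It\^o integral}]\label{t-ito}
Let $X$ be a signal for which $S_1(D)$ converges in probability as $|D|\to0$, and let $f:\RR^d\to L(\RR^d,\RR^m)$ be of class $\mathrm{Lip}^\gamma$ with $\gamma>1$. Let
\[
Y^D_u=\int_0^uf(X^{D,b}_v)\,dX^{D,f}_v,
\]
and let $Y$ be the rough integral of the one-form $f(x^b)\,dx^f$ along $\XX^\infty$. Then, for every $p>2$, $Y^D\to Y$ in probability in $p$-variation up to time change. If $X$ is continuous, then $\|Y^D-Y_{\tau_D(\cdot)}\|_{p\text{-var}}\to0$ in probability. Both
\[
\sum_kf(X_{t_k})X_{t_{k+1},t_{k+2}}\quad\text{and}\quad\sum_kf(X_{t_k})X_{t_k,t_{k+1}}
\]
converge in probability to $Y_1$. If $X$ is a semimartingale, the value of $Y$ at the point corresponding to the real time $t$ is the It\^o integral $\int_0^tf(X_{s-})\,dX_s$.
\end{Theorem}
\begin{proof}
It suffices to take $2<p<\min(3,1+\gamma)$. The coefficient of the one-form depends only on the lag, which starts at $0$. By Theorem \ref{t-main} and \eqref{e-ui}, the rough Hoff processes converge up to time change and their $p$-variations are bounded in probability. Theorem \ref{t-lyons} therefore gives the convergence of $Y^D$. By \eqref{e-late}, the two sums are the terminal values for $D$ and for its doubling. For a semimartingale the second sum converges to the It\^o integral, as in Remark \ref{r-semi}. Applying this to the stopped signal $X_{\cdot\wedge t}$ identifies the value at time $t$.
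\end{proof}

The next two sections prove the results used in Theorem \ref{t-main}.

\section{Uniform convergence}\label{s-uniform}

Throughout this section $S_1(D)$ converges in probability as $|D|\to0$.

\begin{Proposition}\label{p-uniform}
As $|D|\to0$, $\alpha_0(\XX^D,\XX^\infty)\to0$ in probability. If $X$ is continuous, then $d_0(\XX^D,\XX^\infty_{\tau_D(\cdot)})\to0$ in probability.
\end{Proposition}

We first justify the construction of the limit.

\begin{Lemma}\label{l-ucp}
There is an adapted c\`adl\`ag process $I$ such that $\sup_t|S_t(D)-I_t|\to0$ in probability as $|D|\to0$. Its jumps are $\Delta I_t=X_{t-}\otimes\Delta X_t$.
\end{Lemma}
\begin{proof}
Given samplings $D,D'$ and $\eps>0$, let $T=\inf\{t:|S_t(D)-S_t(D')|>\eps\}\wedge1$. The samplings
\[
\tilde D=D\cup\{T\},\qquad \tilde D'=(D'\cap[0,T))\cup\{T\}\cup(D\cap(T,1])
\]
have mesh at most $|D|\vee|D'|$, and $S_1(\tilde D)-S_1(\tilde D')=S_T(D)-S_T(D')$. By right-continuity,
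\[
\PP\Big(\sup_t|S_t(D)-S_t(D')|>\eps\Big)\le\PP\big(|S_1(\tilde D)-S_1(\tilde D')|\ge\eps\big).
\]
So the processes $S(D)$ are Cauchy for uniform convergence in probability. The jump of $S(D)$ at $t\in(t_k,t_{k+1}]$ is $X_{t_k}\otimes\Delta X_t$, and passing to an almost surely convergent subsequence gives $\Delta I$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-uniform}]
We use five coordinates on $G^{(2)}(\RR^{2d})$: the lag increment, the lead increment, the lag area, the lead area and the lag-lead block of the second level. On bounded sets, uniform closeness in these coordinates implies closeness in $d_0$. For $s\le t$ let $\bZ(s,t)$ be the element with coordinates
\[
(X_s,\ X_t,\ \Anti I_s,\ \Anti I_t,\ I_t).
\]
Then $\bZ(t,t)=\bZ_t$. The two segments inserted at a jump run from $\bZ(t-,t-)$ to $\bZ(t-,t)$ and on to $\bZ(t,t)$.

Start the lifted Hoff path at $\exp_2((0,X_{t_1}))$, which does not affect its increments. At a vertex $(X_{t_k},X_{t_l})$, where $l\in\{k+1,k+2\}$, its coordinates are
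\[
\Big(X_{t_k},\ X_{t_l},\ \Anti S_{t_k}(D),\ \Anti S_{t_l}(D),\ S_{t_l}(D)-\sum_{i\le l-2}X_{t_i,t_{i+1}}\otimes X_{t_{i+1},t_{i+2}}\Big).
\]
Let $D^e=(t_0,t_2,t_4,\dots)$ and $D^o=(t_0,t_1,t_3,\dots)$. In the last sum, the terms with even $i$ add up to a value of $S(D)-S(D^e)$, and those with odd $i$ to a value of $S(D)-S(D^o)$. The vertex therefore lies within $c\eta_D$ of $\bZ(t_k,t_l)$, where
\[
\eta_D=\max_{D'\in\{D,D^e,D^o\}}\ \sup_t|S_t(D')-I_t| .
\]
By Lemma \ref{l-ucp}, $\eta_D\to0$ in probability. Passing to subsequences, we may fix a sample point at which $|D|\to0$ and $\eta_D\to0$.

Consecutive vertices are joined by lifted straight segments. On bounded sets, such a segment depends in a Lipschitz way on its initial point and its increment. If $X$ is continuous, then $\bZ(s,t)$ is uniformly continuous and the second assertion follows.

In general, fix $\eps>0$ and choose $0=s_0<\dots<s_m=1$ so that $(X,I)$ oscillates by at most $\eps$ on each $[s_{i-1},s_i)$. Suppose that $2|D|<\min_i(s_i-s_{i-1})$. The vertices then fall into consecutive nonempty groups. For $i=1,\dots,m$ in turn, we meet those with $t_k,t_l\in[s_{i-1},s_i)$ and then those with $t_k<s_i\le t_l$. The final vertex has $t_k=t_l=1$. Up to errors $O(\eps+\eta_D)$, the first group is located at $\bZ(s_{i-1},s_{i-1})$, and equally at $\bZ(s_i-,s_i-)$, while the second is located at $\bZ(s_i-,s_i)$.

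Thus the Hoff path has diameter $O(\eps+\eta_D)$ within each group. The two segments entering and leaving the second group are within $O(\eps+\eta_D)$ of the two segments of $\XX^\infty$ inserted at $s_i$, which are trivial if there is no jump. The part of $\XX^\infty$ corresponding to $[s_{i-1},s_i)$ has diameter $O(\eps)$. We match corresponding pieces by time changes, and let $|D|\to0$ and then $\eps\to0$. This proves the first assertion.
\end{proof}

\section{Maximal $\psi$-variation bounds}\label{s-max}

A function $F:[0,\infty)\to[0,\infty)$ is \emph{moderate} with constant $a\ge1$ if it is continuous and nondecreasing, $F(0)=0$, and $F(2x)\le aF(x)$.

\begin{Proposition}[\textbf{A BDG inequality for adapted processes}]\label{p-max}
Let $F$ be moderate with constant $a$. There is a constant $C$, depending only on $a$ and $d$, such that for every signal $X$ and every sampling $D$,
\[
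\EE F\big(\|\XX^D\|_\psi^2\big)\le C\sup_{D'\subset D}\EE F\big(|X_1|^2+|S_1(D')|\big).
\]
\end{Proposition}

The proof takes place in discrete time. Let $x_0,\dots,x_N\in\RR^d$ be adapted to a filtration $(\Gg_k)$, and write $\EE_\sigma$ and $\PP_\sigma$ for conditioning on $\Gg_\sigma$. Stopping times take values in $\{0,\dots,N\}$, except that a first passage time is $\infty$ if the passage does not occur. For $k\le l$ put
\[
K_{k,l}=\sum_{k\le i<l}x_{k,i}\otimes x_{i,i+1},\qquad Q_{k,l}=\sum_{k\le i<l}|x_{i,i+1}|^2,\qquad Q=Q_{0,N}.
\]
For $k\le l\le m$ we have
\begin{equation}\label{e-chen}
K_{k,m}=K_{k,l}+K_{l,m}+x_{k,l}\otimes x_{l,m},\quad K_{k,k+1}=0,\quad |x_{k,l}|^2=2\tr K_{k,l}+Q_{k,l}.
\end{equation}
Let $g_k\in G^{(2)}(\RR^d)$ be the signature of the polygon through $x_0,\dots,x_k$. Then $g_{k,l}=\exp_2(x_{k,l}+\Anti K_{k,l})$, and $\rho_{k,l}=\|g_{k,l}\|$ is a pseudometric on the indices. The symmetric part of $K_{k,l}$ is $\frac12\big(x_{k,l}^{\otimes2}-\sum_{k\le i<l} x_{i,i+1}^{\otimes2}\big)$, so \eqref{e-cc} gives
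\begin{equation}\label{e-rho}
\rho_{k,k+1}=|x_{k,k+1}|,\qquad \rho_{k,l}^2\le c\big(|x_{k,l}|^2+|K_{k,l}|\big),\qquad |K_{k,l}|\le c\rho_{k,l}^2+Q_{k,l}.
\end{equation}

\begin{Lemma}\label{l-det}
If $x_k=X_{t_k}$ and $t_N=1$, then $\|\XX^D\|_\psi^2\le c(\|g\|_\psi^2+Q)$.
\end{Lemma}
\begin{proof}
Put $x_k=x_N$ for $k>N$. Over $[i/n,j/n]$ the lag and the lead have signatures $g_{i,j}$ and $g_{i+1,j+1}$, and the lag-lead block is
\[
K_{i,j+1}-\sum_{i\le k<j}x_{k,k+1}\otimes x_{k+1,k+2}.
\]
By \eqref{e-rho} and the triangle inequality, $\|\XX^D_{i/n,j/n}\|\le c(\rho_{i,j}+Q_{i,j+1}^{1/2})$.

Any interval is the union of at most one interval $[i/n,j/n]$ with $i<j$ and at most two pieces, each contained in some $[k/n,(k+1)/n]$. The Hoff path has length $|x_{k,k+1}|+|x_{k+1,k+2}|$ on the latter interval. For the intervals of a partition we therefore obtain bounds $c(\rho_{i,j}+r)$, in which the index intervals $[i,j]$ do not overlap and the remainders satisfy $\sum r^2\le cQ$. Now use \eqref{e-three} and $\psi(x)\le x^2$.
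\end{proof}

A \emph{selection} is a random set $P\subset\{0,\dots,N\}$ with $\{k\in P\}\in\Gg_k$ for all $k$. Let $R^P_{k,l}$ be the sum of $K_{i,j}$ over the intervals $[i,j]$ into which $P$ divides $[k,l]$. It is $\Gg_l$-measurable, it depends on $P$ only through $P\cap(k,l)$, and it vanishes if all of $(k,l)$ is selected. By \eqref{e-chen}, for $k\le l\le m$,
\begin{equation}\label{e-cut}
R^P_{k,m}=R^P_{k,l}+R^P_{l,m}+x_{i,l}\otimes x_{l,j}\quad\text{for some }k\le i\le l\le j\le m .
\end{equation}

We shall twice use a standard device of optimal stopping \cite[Chapter VI]{Nev}. Two selections can be pasted together after time $k$ according to an event in $\Gg_k$. For bounded measurable $\Phi$, the family $\EE_k\Phi(R^P_{k,N})$ is therefore directed upwards, and its essential supremum is an increasing limit along a sequence of selections $P^{k,1},P^{k,2},\dots$. To \emph{continue optimally} from a stopping time $\tau$ means to select $\tau$, to follow $P^{\tau,i}$ after $\tau$, and to let $i\to\infty$.

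In the next three lemmas we assume that
\begin{equation}\label{e-H}
\text{the increments of $x$ are bounded},\qquad \EE Q\le1,\qquad \sup_P\EE|R^P_{0,N}|\le1 .
\end{equation}
The first of them constructs a clock which plays the part of the bracket of a martingale.

\begin{Lemma}\label{l-clock}
Under \eqref{e-H} there is a predictable nondecreasing process $\Lambda$, with $\Lambda_0=0$ and $\EE\Lambda_N\le c$, such that for all stopping times $\sigma\le\tau$,
\begin{equation}\label{e-clock}
|\EE_\sigma K_{\sigma,\tau}|\le\EE_\sigma\Lambda_{\sigma,\tau},\qquad \EE_\sigma|x_{\sigma,\tau}|^2\le\EE_\sigma\Lambda_{\sigma,\tau}.
\end{equation}
\end{Lemma}
\begin{proof}
Let $\zeta$ be one of the $2d^2$ functionals that send a matrix to plus or minus one of its entries, and put
\[
V_k=\esssup_P\EE_k\,\zeta(R^P_{k,N}).
\]
Then $V$ is bounded, $V_N=0$ and $\EE V_0\le1$. Selecting nothing before $\tau$ and continuing optimally from $\tau$ gives
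\[
V_\sigma\ge\EE_\sigma\big(\zeta(K_{\sigma,\tau})+V_\tau\big).
\]
Since $K_{k,k+1}=0$, this shows that $V$ is a supermartingale. Let $\Lambda^\zeta$ be the predictable nondecreasing process in its Doob decomposition. Then $\EE\Lambda^\zeta_N=\EE V_0\le1$ and
\[
\EE_\sigma\zeta(K_{\sigma,\tau})\le\EE_\sigma(V_\sigma-V_\tau)=\EE_\sigma\Lambda^\zeta_{\sigma,\tau}.
\]
Take $\Lambda_k=2\sum_\zeta\Lambda_k^\zeta+\sum_{i<k}\EE_i|x_{i,i+1}|^2$. The first inequality in \eqref{e-clock} is immediate, and the second follows from the last identity in \eqref{e-chen}.
\end{proof}

So far the clock controls only the conditional mean of $K$. We now show that it controls the size of $K$ as well.

\begin{Lemma}\label{l-sew}
Assume \eqref{e-H}, and let $h>0$ be a constant. If $\sigma\le\tau$ are stopping times with $\Lambda_{\sigma,\tau}\le h$, then $\EE_\sigma|K_{\sigma,\tau}|^2\le(11h)^2$. Consequently there is $c_1=c_1(d)$ such that, for every stopping time $\sigma$ and all $y,h>0$,
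\begin{equation}\label{e-exit}
\PP_\sigma\big(\rho_{\sigma,k}\ge y\text{ and }\Lambda_{\sigma,k}\le h\text{ for some }k\ge\sigma\big)\le c_1h/y^2 .
\end{equation}
\end{Lemma}
\begin{proof}
Write $\|Z\|_\sigma=(\EE_\sigma|Z|^2)^{1/2}$ and $\tilde K_{\sigma,\tau}=K_{\sigma,\tau}-\EE_\sigma K_{\sigma,\tau}$. If $\Lambda_{\sigma,\tau}\le h$ and $\sigma\le\sigma_1\le\sigma_2\le\sigma_3\le\tau$ are stopping times, then conditioning on $\Gg_{\sigma_2}$ and using \eqref{e-clock} twice gives
\begin{equation}\label{e-product}
\|x_{\sigma_1,\sigma_2}\otimes x_{\sigma_2,\sigma_3}\|_\sigma\le h .
\end{equation}
Let $\beta$ be the least constant such that $\|\tilde K_{\sigma,\tau}\|_\sigma\le\beta h$ for all $h,\sigma,\tau$ with $\Lambda_{\sigma,\tau}\le h$. Since $K_{\sigma,\tau}$ is a sum of $N$ products as in \eqref{e-product}, we have $\beta\le N<\infty$.

Given such $h,\sigma,\tau$, let $\mu$ be the last $k\in[\sigma,\tau]$ with $\Lambda_{\sigma,k}\le h/2$. This is a stopping time because $\Lambda$ is predictable. With $\mu'=(\mu+1)\wedge\tau$ we have $\Lambda_{\sigma,\mu}\le h/2$ and $\Lambda_{\mu',\tau}\le h/2$. By \eqref{e-chen},
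\[
K_{\sigma,\tau}=\big(\tilde K_{\sigma,\mu}+\tilde K_{\mu',\tau}\big)+\big(\EE_\sigma K_{\sigma,\mu}+\EE_{\mu'}K_{\mu',\tau}\big)+x_{\sigma,\mu}\otimes x_{\mu,\tau}+x_{\mu,\mu'}\otimes x_{\mu',\tau}.
\]
The two terms in the first bracket are orthogonal given $\Gg_\sigma$, and each has norm at most $\beta h/2$. The second bracket is bounded by $h$, by \eqref{e-clock}. Together with \eqref{e-product} this yields
\[
\|\tilde K_{\sigma,\tau}\|_\sigma\le\|K_{\sigma,\tau}\|_\sigma\le(\beta/\sqrt2+3)h .
\]
Hence $\beta\le\beta/\sqrt2+3$. So $\beta\le11$, and $\|K_{\sigma,\tau}\|_\sigma\le11h$.

By \eqref{e-rho} it follows that $\EE_\sigma\rho_{\sigma,\tau}^2\le c_1h$. To obtain \eqref{e-exit}, apply Markov's inequality with $\tau$ the smaller of the first $k\ge\sigma$ with $\rho_{\sigma,k}\ge y$ and the last $k\ge\sigma$ with $\Lambda_{\sigma,k}\le h$.
\end{proof}

\begin{Lemma}\label{l-taylor}
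Under \eqref{e-H}, $\PP(\|g\|_\psi>B^2)\le c/B$ for all $B\ge1$.
\end{Lemma}
\begin{proof}
Fix $j\ge0$ and put
\[
r=2^{-j},\qquad L=L_j=\lceil\log(j+3)\rceil,\qquad y=\frac r{16L},\qquad\kappa=\frac{e^{-2}}4 .
\]
Let $\tau_0=0$, and let $\tau_{i+1}$ be the first $k>\tau_i$ with $\rho_{\tau_i,k}\ge y$. The step from $\tau_i$ to $\tau_{i+1}$ is \emph{complete} if $\tau_{i+1}\le N$. It is \emph{fast} if it is complete and $\Lambda_{\tau_i,\tau_{i+1}}\le\kappa y^2/c_1$. By \eqref{e-exit}, it is fast with conditional probability at most $\kappa$, given $\Gg_{\tau_i}$. The number $\nu\le N$ of complete steps therefore satisfies
\[
\EE\nu\le\frac{c_1\EE\Lambda_N}{\kappa y^2}+\kappa(1+\EE\nu),\qquad\text{so that}\qquad\EE\nu\le c/y^2 .
\]
Say that a \emph{burst} starts at $\tau_i\le N$, where $i\ge1$, if at least $L$ of the next $2L$ steps are fast. This has conditional probability at most $4^L\kappa^L=e^{-2L}$. So the number $b_j$ of bursts satisfies
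\begin{equation}\label{e-bursts}
4^{-j}\,\EE b_j\le cL_j^2e^{-2L_j},
\end{equation}
which is summable in $j$.

Now suppose that $k<l$ and $r/2<\rho_{k,l}\wedge1\le r$, and let $m$ be the number of times $\tau_i$ in $(k,l]$. A complete step has size at most $y+z\le2y+z^2/y$, where $z$ is the modulus of its last increment. Every index lies within $\rho$-distance $y$ of the last $\tau_i$ not exceeding it. Hence
\[
8Ly<\rho_{k,l}\le2y+2my+Q_{k,l}/y .
\]
If $m\le2L$, then $Q_{k,l}\ge2Ly^2$. If $m>2L$, then the $2L$ steps that follow the first $\tau_i\in(k,l]$ are completed within $(k,l]$. In that case either a burst starts at this $\tau_i$, or $\Lambda_{k,l}\ge\kappa Ly^2/c_1$. Since $\psi(r)\le cr^2/L=256\,cLy^2$, in all cases
\[
\psi(\rho_{k,l}\wedge1)\le c\,(Q_{k,l}+\Lambda_{k,l})+4^{-j}\,\mathbf 1\{\text{a burst of scale $j$ starts in }(k,l]\}.
\]
Let $\Sigma$ be the supremum of $\sum_i\psi(\rho_{k_i,k_{i+1}}\wedge1)$ over all partitions $(k_i)$. Summing the last bound gives $\Sigma\le c(Q+\Lambda_N)+\sum_j4^{-j}b_j$, so $\EE\Sigma\le c$ by \eqref{e-bursts}.

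Finally, \eqref{e-exit} with $\sigma=0$, $y=B/2$ and $h=B$ gives
\[
\PP\Big(\max_{k,l}\rho_{k,l}>B\Big)\le\PP(\Lambda_N>B)+4c_1/B\le c/B .
\]
If $\rho_{k,l}\le B$, then $\psi(\rho_{k,l}/B^2)\le B^{-2}\psi(\rho_{k,l}\wedge1)$. Thus $\|g\|_\psi\le B^2$ whenever $\max\rho_{k,l}\le B$ and $\Sigma\le B^2$, and the lemma follows.
\end{proof}

Next we remove the integrability assumptions. There is no martingale property to preserve, so we are free to stop the sequence just \emph{before} it becomes large.

\begin{Lemma}\label{l-local}
For every $\eta>0$ there is $\delta=\delta(\eta,d)\in(0,1)$ such that, for every adapted sequence $x$ and every $u>0$,
\[
\PP(\|g\|_\psi>u)\le\eta+4\sup_P\PP\big(|R^P_{0,N}|+Q>\delta u^2\big).
\]
\end{Lemma}
\begin{proof}
By scaling we may assume $\delta u^2=1$. Let $\eps$ be the supremum on the right, and put
\[
\pi_k=\esssup_P\PP_k\big(|R^P_{k,N}|>1\big).
\]
Selecting every index up to a first passage time $\sigma$ and then continuing optimally shows that $\EE[\pi_\sigma;\sigma\le N]\le\eps$. Given $P$, we may also select every index from the first $l\ge k$ with $|R^P_{k,l}|>1$ onwards. This shows that
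\begin{equation}\label{e-pi}
\PP_k\Big(\max_{l\ge k}|R^P_{k,l}|>1\Big)\le\pi_k\quad\text{for every selection }P.
\end{equation}

Let $T$ be the first $k$ at which $\pi_k>1/2$, or $Q_{0,k}>1$, or $|K_{0,k}|>1$. Since $K_{0,k}=R^\emptyset_{0,k}$, these three events occur with probabilities at most $2\eps$, $\eps$ and $\eps$. So $\PP(T\le N)\le4\eps$. Put $T'=(T-1)^+\wedge N$ and $x'_k=x_{k\wedge T'}$, and mark the quantities associated with $x'$ by a prime. The sequence $x'$ is adapted and $Q'\le1$. By \eqref{e-chen}, all its increments are bounded by $c$.

Fix a selection $P$. Let $\sigma_0=0$, and let $\sigma_{i+1}$ be the first $l$ with $\sigma_i<l<T$ and $|R^P_{\sigma_i,l}|>1$. By \eqref{e-pi} and the definition of $T$, we have $\PP(\sigma_i<\infty)\le2^{-i}$. By \eqref{e-cut} and $R^P_{l-1,l}=0$, we have $|R^P_{\sigma_i,\sigma_{i+1}}|\le1+c$ when $\sigma_{i+1}<\infty$. The piece from the last finite $\sigma_i$ to $T'$ contributes at most $1$. Using \eqref{e-cut} at each $\sigma_i$, we find
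\[
|R'^P_{0,N}|=|R^P_{0,T'}|\le c\,\#\{i\ge0:\sigma_i<\infty\},\qquad\text{so that}\qquad\EE|R'^P_{0,N}|\le2c .
\]
Hence $x'/c$ satisfies \eqref{e-H} for a suitable $c$. By Lemma \ref{l-taylor}, $\PP(\|g'\|_\psi>\delta^{-1/2})\le\eta$ if $\delta$ is small enough in terms of $\eta$ and $d$. As $g'=g$ on $\{T=\infty\}$, the lemma follows.
\end{proof}

The best selection in Lemma \ref{l-local} depends on the level $u$. To obtain moments we must combine the selections for different levels into one. This is possible because they are needed on disjoint time intervals.

\begin{proof}[Proof of Proposition \ref{p-max}]
We first prove, for every adapted sequence, that
\begin{equation}\label{e-discrete}
\EE F\big(\|g\|_\psi^2\big)\le C\sup_P\EE F\big(|R^P_{0,N}|+Q\big).
\end{equation}
Truncating $F$ does not increase $a$, so by monotone convergence we may assume that $F$ is bounded. Put $\eta=a^{-6}/2$ and take $\delta$ from Lemma \ref{l-local}.

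For $j\in\mathbb Z$ let $u_j=6^j$ and
\[
\sigma_j=\min\{k:\|g\|_{\psi;[0,k]}>u_j\}\wedge N,\qquad E_j=\{\|g\|_\psi>u_j\}\in\Gg_{\sigma_j}.
\]
By \eqref{e-three}, for $1\le k\le l$,
\[
\|g\|_{\psi;[0,l]}\le6\max\big(\|g\|_{\psi;[0,k-1]},\ \rho_{k-1,k},\ \|g\|_{\psi;[k,l]}\big).
\]
On $E_{j+1}$, therefore, either $Q>u_j^2$ or $\|g\|_{\psi;[\sigma_j,\sigma_{j+1}]}>u_j$. If $\PP(E_j)>0$, apply Lemma \ref{l-local} under $\PP(\,\cdot\mid E_j)$ to the sequence $x_{(\sigma_j+k)\wedge\sigma_{j+1}}$, with the filtration $\Gg_{(\sigma_j+k)\wedge N}$. A selection for this filtration, shifted by $\sigma_j$, gives a selection for $(\Gg_k)$. Hence
\[
\PP(E_{j+1})\le\eta\,\PP(E_j)+5\sup_P\PP\big(|R^P_{\sigma_j,\sigma_{j+1}}|+Q>\delta u_j^2\big).
\]
Choose $P_j$ attaining at least half of this supremum, and put $\Gamma_j=R^{P_j}_{\sigma_j,\sigma_{j+1}}$. At each sample point at most $N$ of the $\Gamma_j$ are nonzero.

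For $\xi\in\{0,1\}^{\mathbb Z}$, let $P^\xi$ agree with $P_j$ on $(\sigma_j,\sigma_{j+1})$ whenever $\xi_j=1$, and let it contain all other indices. This is a selection, and $R^{P^\xi}_{0,N}=\sum_j\xi_j\Gamma_j$. Now let the $\xi_j$ be independent fair coins, independent of everything else, and set $Y=|\sum_j\xi_j\Gamma_j|+Q$. Changing $\xi_j$ changes the sum by $\pm\Gamma_j$, so $2Y\ge|\Gamma_j|+Q$ for at least one of its two values. Thus
\begin{equation}\label{e-goodlambda}
\PP(E_{j+1})\le\eta\,\PP(E_j)+20\,\PP(2Y/\delta>u_j^2),\qquad j\in\mathbb Z .
\end{equation}

Let $f_j=F(u_j^2)$ and $p_j=\PP(E_j\setminus E_{j+1})$, and put $\Theta=\sum_jf_jp_j<\infty$. We have $f_j\le a^6f_{j-1}$, and $f_j\to0$ as $j\to-\infty$. Multiplying \eqref{e-goodlambda} by $f_j-f_{j-1}$ and summing over $j$ gives
\[
a^{-6}\Theta\le\sum_jf_{j-1}p_j\le\eta\,\Theta+20\,\EE F(2Y/\delta).
\]
Hence $\EE F(\|g\|_\psi^2)\le a^6\Theta\le C\,\EE F(Y)$. Conditioning on $\xi$ proves \eqref{e-discrete}.

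Now let $D$ be a sampling with $t_N=1$ for some deterministic $N$, and take $x_k=X_{t_k}$ and $\Gg_k=\Ff_{t_k}$. A selection $P$ defines a sampling $D'=\{t_k:k\in P\cup\{0,N\}\}\subset D$, and
\[
R^P_{0,N}=S_1(D)-S_1(D'),\qquad Q=|X_1|^2-2\tr S_1(D).
\]
The proposition follows in this case from Lemma \ref{l-det}, \eqref{e-discrete} and the inequality $F(x+y)\le a(F(x)+F(y))$. For general $D$, apply this to the samplings $(t_0,\dots,t_{N-1},1,1,\dots)\subset D$, which at each sample point coincide with $D$ for large $N$, and use Fatou's lemma.
\end{proof}

\section{Sharpness of the convergence theorem}\label{s-examples}

The first example shows that the topology in Theorem \ref{t-main} cannot be strengthened to $\psi$-variation. The next two concern natural weakenings of condition (i).

\begin{Example}[The gauge $\psi$ cannot be reached]
Let $X$ be a real Brownian motion. Taylor's theorem \cite{Taylor} states that, almost surely, the supremum of $\sum_i\psi(|X_{s_i,s_{i+1}}|)$ over partitions of mesh at most $\eps$ tends to $2$ as $\eps\downarrow0$. Fix such a sample point, a sampling $D$ and any pair of time changes. Given a partition $(s_i)$, let $z_i$ be the increments of the lag that are matched with $X_{s_i,s_{i+1}}$. Then $\sum|z_i|$ is at most the length of $X^D$.

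The indices with $|z_i|\ge\frac12|X_{s_i,s_{i+1}}|$ contribute at most $2\max_i|X_{s_i,s_{i+1}}|\sum_i|z_i|$ to Taylor's sum, and this vanishes with the mesh. For the other indices, $2|X_{s_i,s_{i+1}}-z_i|\ge|X_{s_i,s_{i+1}}|$. Hence, almost surely, $\alpha_\psi(\XX^D,\XX^\infty)\ge\frac12$ for every $D$.
\end{Example}

\begin{Example}[Deterministic samplings do not suffice]
Let $\chi:\RR\to\RR$ be the sum over $k\ge1$ of tent functions of height $a_k=1/\log(k+2)$ supported on $[2^{-k-1},2^{-k}]$. Let $X_t=\chi(t-U)$, where $U$ is uniform on $[0,\frac12]$ and $\Ff_0$-measurable. This is a continuous signal, and
\[
\|\chi(\cdot+h)-\chi\|_{L^2(\RR)}\le c\sum_ka_k\min(2^{-k/2},h2^{k/2})=o(h^{1/2}).
\]
So $\EE\sum_kX_{t_k,t_{k+1}}^2\to0$, and $S_1(D)$ converges, along all deterministic samplings with vanishing mesh. But $\sum a_k^p=\infty$ for all $p$. Thus $X$ has infinite $p$-variation, and the $p$-variation of $\XX^D$ tends to infinity for every $p$.
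\end{Example}

\begin{Example}[Quadratic variation does not suffice]
For $d=1$, condition (i) says exactly that the quadratic variation exists along stopping times. For $d=2$ it says more, as a standard lacunary series shows. Let
\[
X_t=\sum_{j\ge1}j^{-1/2}2^{-j}\big(e^{2\pi\mathrm i4^jt}-1\big)\in\mathbb C=\RR^2 .
\]
Then $|X_{s,t}|=o(|t-s|^{1/2})$ uniformly, so all quadratic covariations vanish. For $t_k=k4^{-m}$, however, orthogonality of the exponentials gives
\[
\operatorname{Im}\sum_k\overline{X_{t_k}}\,X_{t_k,t_{k+1}}=\sum_{1\le j<m}j^{-1}4^{m-j}\sin(2\pi4^{j-m})\ge4\sum_{1\le j<m}j^{-1}\to\infty .
\]
\end{Example}

The Bichteler--Dellacherie theorem \cite[Chapter III]{Pro} says that a process whose integrals of simple predictable integrands bounded by one are bounded in probability is a semimartingale. By analogy, one might expect (i) to force a continuous signal to be a Dirichlet process, that is, the sum of a local martingale and a process of zero quadratic variation. This is false, so Theorem \ref{t-main} cannot be proved by splitting off a martingale.

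\begin{Example}[A signal satisfying (i) that is not a Dirichlet process]\label{ex-dirichlet}
Let $W$ be a planar Brownian motion generating the filtration, with $W_t=0$ for $t\le0$. For $0<u\le1$ put
\[
\ell(u)=\log(16/u),\qquad\theta(u)=\log\log\ell(u),\qquad v(u)=(\cos\theta(u),\sin\theta(u)).
\]
Then $|v'(u)|=1/(u\ell(u)\log\ell(u))$ and $|v''(u)|\le c/(u^2\ell(u))$. By L\'evy's modulus of continuity there is a finite random variable $\Xi$ with $|W_{t-u,t}|\le\Xi\sqrt{u\ell(u)}$ for all $t\le1$ and $0<u\le1$. Define
\[
X_t=v(1)\cdot W_t-\int_0^1v'(u)\cdot W_{t-u,t}\,du .
\]
With $h=t-s$, we have
\[
X_{s,t}-v(h)\cdot W_{s,t}=\int_h^1v'(u)\cdot W_{s-u,t-u}\,du-\int_0^hv'(u)\cdot(W_{t-u,t}-W_{s-u,s})\,du .
\]
The second integral is at most $c\,\Xi\sqrt{h/\ell(h)}$ in modulus. In the first, $W_{s-u,t-u}$ is the $u$-derivative of $\int_s^tW_{r-u,r}\,dr$, which is bounded by $\Xi h\sqrt{u\ell(u)}$. Integration by parts bounds the first integral by
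\[
c\,\Xi\Big(h+\sqrt{h/\ell(h)}+h\int_h^1u^{-3/2}\ell(u)^{-1/2}\,du\Big).
\]
Thus, almost surely and uniformly in $s$,
\begin{equation}\label{e-rotate}
X_{s,s+h}=v(h)\cdot W_{s,s+h}+o(h^{1/2}).
\end{equation}
In particular $X$ is a continuous signal.

Given a sampling, apply It\^o's formula to $(v(u)\cdot W_{t_k,t_k+u})^2$ on each sampling interval, starting at $u=\eps$ and letting $\eps\downarrow0$. Since $|v|=1$, we obtain
\[
\sum_k\big(v(t_{k+1}-t_k)\cdot W_{t_k,t_{k+1}}\big)^2=1+\int_0^1H_t\cdot dW_t+\int_0^1J_t\,dt,
\]
where $|H_t|\le2\Xi\sqrt{|D|\ell(|D|)}$ and $|J_t|\le2\Xi^2/\log\ell(|D|)$. Both integrals tend to zero in probability as $|D|\to0$. By \eqref{e-rotate} and the triangle inequality in $\ell^2$, $\sum_kX_{t_k,t_{k+1}}^2\to1$ in probability. So $X$ satisfies (i).

On the other hand, for $t_k=k/n$, \eqref{e-rotate} gives
\[
\sum_kX_{t_k,t_{k+1}}W_{t_k,t_{k+1}}-v(1/n)\to0\quad\text{in probability},
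\]
and $v(1/n)$ has no limit. Suppose that $X$ were the sum of an $(\Ff_t)$-semimartingale $Z$ and a process with zero quadratic variation along these partitions. Then these sums would converge to $[Z,W]_1$, which is a contradiction.
\end{Example}

\begin{Remark}
The paper \cite{FHL} closes by asking about signals rougher than Brownian motion. For fractional Brownian motion with Hurst index in $(\frac14,\frac12)$, a divergent counterterm restores convergence of a lead-lag lift along equally spaced samplings \cite{BCF}. Theorem \ref{t-main} shows that some such modification, or a restriction of the samplings, is always needed. If even the terminal signatures $\XX^D_{0,1}$ converge along all stopping-time samplings, then the signal has finite $\psi$-variation, and in this sense is no rougher than Brownian motion.
\end{Remark}

\end{document}
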